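# Self-Assembly of Arbitrary Shapes with One RNAse Step: Meeting the Kolmogorov Bound at Sublogarithmic Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tile self-assembly with DNA and RNA tiles, in which an enzyme may be added once to dissolve every RNA tile. Demaine, Patitz, Schweller and Summers showed that this model builds any shape $S$ of $n$ points from $O(K(S)/\log K(S))$ tile types at scale $O(\log n)$, where $K$ is Kolmogorov complexity. We reduce the scale to $O(1+\sqrt{\log n}/\log K(S))$, with the same tile complexity and a fully connected final assembly. For almost all $n$ the worst case of this bound is $\Theta(\sqrt{\log n}/\log\log n)$, and we prove that this is optimal among two-stage systems whose first stage is deterministic. Without determinism, some shapes still need scale $\Omega((\log n)^{1/4}/\log\log n)$. Two stages therefore cannot meet the Kolmogorov bound at constant scale.

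## 1 Introduction

Algorithmic self-assembly aims to build large structures from a few kinds of molecules that stick together by local rules. In the tile model [9] the molecules are unit squares with glues on their sides, and the main cost of a design is its number of tile types.

Soloveichik and Winfree [11] proved that $O(K(S)/\log K(S))$ tile types suffice for any shape $S$, provided it may be scaled up. Their scale factor grows with the running time of a shortest program for $S$, because the computation remains inside the finished object. Demaine, Patitz, Schweller and Summers [5] removed this dependence in the Staged RNA Assembly Model of [1]. Their *pod construction* computes with RNA tiles, builds one DNA block for each point of $S$, and dissolves the RNA. The blocks then find their neighbors by $O(\log n)$-bit addresses cut into their sides, which gives scale $O(\log n)$.

Constant scale has since been reached in other models: with a sequence of $O(n)$ temperature changes [12], with tiles controlled by a chemical reaction network [10], and with repulsive glues and constant-size waste [7]. To our knowledge, $O(\log n)$ has remained the best bound in the RNA model, and no unbounded lower bound on the scale was known there.

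**Our results.** We achieve Kolmogorov-optimal tile complexity with a single enzyme step at scale
$$O\!\left(1+\frac{\sqrt{\log n}}{\log K(S)}\right).$$
This is $O(\sqrt{\log n})$ for every shape, and it is constant whenever $K(S)\ge 2^{\sqrt{\log n}}$. We also prove lower bounds, summarized in Table 1. They rest on one obstacle: only about $w$ glues cross the boundary of a $w\times w$ region, so an outside computation cannot dictate $w^2$ bits of its contents.

| | Stages | Temperature | Scale | Connectivity |
|---|---|---|---|---|
| Previous work [11] | 1 | 2 | unbounded | partial |
| Previous work [5] | 2 | 2 | $O(\log n)$ | full |
| Theorem 3.1 | 2 | 2 | $O(1+\sqrt{\log n}/\log K)$ | partial |
| Theorem 3.4(a) | 2 | 4 | $O(1+\sqrt{\log n}/\log K)$ | full |
| Theorem 3.4(b) | 3 | 2 | $O(1+\sqrt{\log n}/\log K)$ | full |
| Theorem 4.1 (deterministic first stage) | 2 | any fixed | $\Omega(\sqrt{\log n}/\log\log n)$ | any |
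| Theorem 4.2 (any first stage) | 2 | any fixed | $\Omega((\log n)^{1/4}/\log\log n)$ | any |

*Table 1. Scale factors attainable with $O(K/\log K)$ tile types, where $K=K(S)$. The lower bounds are for worst-case shapes.*

Two questions remain open. We obtain full connectivity either in two stages or at temperature 2, but not both at once. For nondeterministic first stages, the exponent of $\log n$ is only pinned between $1/4$ and $1/2$.

We borrow several ideas. Dissolving the computation and matching pieces by geometric teeth come from [5]. Storing a program in a large base comes from [2, 11], and following a tour of the doubled shape from [12, 7]. Zig-zag computation is standard; see [4]. Our bricks and our bookkeeping of input and output glues follow the brick-and-mortar simulation of [3]. Our splicing lemma is a two-handed relative of the window movie lemma [8].

## 2 Preliminaries

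A *shape* is a finite subset of $\mathbb Z^2$ whose grid graph is connected. Its *$c$-scaling* $S^c$ replaces each point by a $c\times c$ block. For a fixed universal machine, $K(S)$ is the length of a shortest program that lists the points of $S$. Logarithms are to base 2. Section A.1 defines the assembly model. The enzyme step is called BREAK, and the stable DNA assemblies it releases are called *pieces*.

### 2.1 Complexity Measures

We use the measures of [5].

1. **Tile complexity** is the number of tile types.
2. **Stage complexity** is the number of stages. A *two-stage system* consists of a stage that starts from single tiles, followed by one BREAK stage.
3. The **scale factor** is $c$ if the system uniquely produces $S^c$.
4. **Connectivity** is *full* if every two adjacent tiles of the final assembly are bonded.

A first stage is *deterministic* if it has exactly one terminal assembly with more than one tile. All our constructions have this property.

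## 3 The Lock-and-Key Construction

Throughout this section $S$ has $n$ points, and $b=\max\{1,\lfloor\varepsilon\log K(S)\rfloor\}$ for a small constant $\varepsilon>0$. We will use $O(K(S)/b)+2^{O(b)}$ tile types, which is $O(K(S)/\log K(S))$ when $\varepsilon$ is small enough.

### 3.1 Partial Connectivity Construction

We begin with a simpler result that already has the final scale factor.

**Theorem 3.1.** *For every shape $S$ with $n$ points, there is a two-stage system at temperature 2 that uniquely produces $S$ at scale $O(1+\sqrt{\log n}/\log K(S))$, with tile complexity $O(K(S)/\log K(S))$.*

In outline, we cut a constant scaling of $S$ into parts of size $O(\log n)$. Each part carries a long key that fits only the lock of its predecessor, so an address is spread over many points of $S$. An RNA computation prints the parts in DNA. The remaining scale is needed only to carry the description of each part to the place where it is printed.

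**Locks and keys.** Let $X=S^{14}$, and call its points *pixels*. Divide $X$ into $7\times7$ *rooms*, one for each point of $S^2$. The grid graph of $S^2$ has a Hamiltonian cycle for every shape $S$ [12], so we can order the $4n$ rooms along a path.

Put $L=\lceil\log 4n\rceil$ and $r=\lfloor(4n-1)/L\rfloor$. Split the path into *segments* $1,\dots,r$ of $L$ rooms each, followed by a remainder of between 1 and $L$ rooms. Give each room coordinates $\{0,\dots,6\}^2$. In the $s$th room of segment $j$, select:

- the central square $\{2,3,4\}^2$;
- the *forward arm*, the two pixels leading from that square to the middle of the side shared with the next room;
- if $s>1$, the corresponding *backward arm* toward the previous room;
- the *tooth* $(5,2)$ if the $s$th bit of the $L$-bit expansion of $j$ is 0, and the tooth $(5,4)$ otherwise.

The selected pixels form *key $j$*. The other pixels of the segment form *lock $j$*.

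```
. . . K . . .
. . . K . . .
. . K K K . .
K K K K K . .
. . K K K K .
. . . . . . .
. . . . . . .
```
*Figure 1. A room entered from the west and left to the north, carrying bit 0. Key pixels are marked K.*

Define the *parts* as follows. $P_0$ is lock 1. For $0<j<r$, $P_j$ is key $j$ together with lock $j+1$. Finally, $P_r$ is key $r$ together with the remainder. *Contact $j$* is the pair of pixels $(1,2),(2,2)$ in the first room of segment $j$. Its west pixel lies in $P_{j-1}$ and its east pixel in $P_j$.

**Lemma 3.2.** *The parts partition $X$, and each is connected and has at most $98L$ pixels. If key $j$ is translated so that contact $j$ lands on contact $i$, and it then avoids lock $i$, then $i=j$.*

*Proof.* Each part lies in at most $2L$ rooms. A key is connected through its arms.

Every lock pixel lies on the border of its room or is adjacent to a lock pixel there. In the first room of a segment, the border loses one pixel to the key and stays connected. In each later room it splits into two arcs, and both arcs touch lock pixels of the previous room beside the backward arm. So each lock is connected. The last forward arm of key $j$ touches lock $j+1$ or the remainder, so each part is connected.

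For the second claim, the first rooms of the two segments coincide. Suppose the first $s$ rooms coincide. The forward arm of the key in room $s$ must lie on one of the arms left open by the lock. It cannot lie on the backward one, because for $s>1$ the key's own backward arm lies there. So the forward arms agree, and the next rooms coincide as well. In every room the tooth must lie on the one tooth position that the lock leaves open. Hence $i$ and $j$ have the same bits. ∎

**Printing the parts.** Form a *picture* by placing copies of the parts one above another, well separated. In the copy of $P_j$:

- color its own pixels D;
- color O the other pixels of $X$ that touch it, diagonally or otherwise;
- mark the west pixels of contacts $j$ and $j+1$, when these exist.

Everything else is blank. A neighbor of a D pixel is thus blank exactly when it lies outside $X$.

Subdivide each pixel into $a\times a$ *cells* of the same color, with rows numbered from 0. The two edges between cells that cross the east side of a marked pixel in rows 2 and 4 are *contact edges*.

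A *sweeping machine* is a one-tape machine whose head alternately crosses the whole tape eastward and westward. Each state is eastbound or westbound. A pair of sweeps is a *round*, and the tape gains a blank cell at its east end after each round. In the space-time diagram each sweep is a row. A cell of the diagram receives a state from one side and a symbol from below, and sends a state to the other side and a symbol upward.

**Lemma 3.3.** *There are an even $a\ge20$ with $a=O(1+\sqrt{\log n}/b)$, and a sweeping machine with $2^{O(b)}$ states and symbols, that halts on an initial tape of length $O(K(S)/b)$. Its diagram contains the subdivided picture, with the bottom row of every pixel eastbound. Regarding all other cells as blank:*

1. *The state and symbol entering a cell determine the colors of that cell and its eight neighbors, and which of its edges are contact edges.*
2. *There are distinct states $\kappa_1,\kappa_2$ such that every contact edge in row 2 carries $\kappa_1$ and every contact edge in row 4 carries $\kappa_2$.*

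The proof is in Section A.2.

**The tiles.** Divide the diagram into *units*. An ordinary cell is a unit, each turn of the head is a unit of at most three cells, and the initial tape forms one unit, the *seed*. Section A.3 gives the layout. Every unit except the seed has one horizontal and one vertical input edge, and both enter the same cell.

Label each edge that carries a state or symbol with that datum, together with the colors of the six cells lying in the $3\times3$ neighborhoods of both its ends. As the only exception, label a contact edge with its state alone. By Lemma 3.3(1), the input labels of a unit determine its color and its output labels.

Realize each unit as a *gadget* with one tile per cell. Its internal bonds have strength 2 and labels used nowhere else. Its edge labels become glues of strength 1, called *ports*. The gadget is DNA if its color is D, and RNA otherwise. Units with the same input labels use the same tile types. The total is $O(K(S)/b)+2^{O(b)}$ tile types.

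*Proof of Theorem 3.1.* Section A.3 shows that the only terminal assembly of the first stage is the whole diagram. The grid graph of $P_j^a$ is 2-edge-connected, since it is connected and every edge lies on a 4-cycle. BREAK therefore releases exactly one piece for each part.

Consider an exposed port that is not on a contact edge. If it faces east or north, its label says that the west or south cell is D and the other is not. If it faces west or south, its label says the reverse. Such ports cannot match one another, so pieces bond only at contacts.

A single contact bond aligns the pixel grids of two pieces and puts some contact $j$ on some contact $i$. The pieces do not overlap, so Lemma 3.2 gives $i=j$. They are then in their correct relative position, and both contact bonds form.

By induction, every producible assembly is a correctly positioned union of consecutive pieces. If a piece is missing, the next one can attach. The unique terminal assembly therefore has shape $X^a=S^{14a}$. ∎

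### 3.2 Full Connectivity Construction

Above, neighboring pieces expose unrelated glues left over from the computation. We now leave a gap between them and fill it with tiles that match both sides. This gives our main theorem.

**Theorem 3.4.** *For every shape $S$ with $n$ points, there is a staged RNA assembly system with a single BREAK that uniquely produces $S$ at scale $O(1+\sqrt{\log n}/\log K(S))$, with tile complexity $O(K(S)/\log K(S))$ and full connectivity. It can be chosen to have either*

*(a) two stages at temperature 4, or*

*(b) three stages at temperature 2.*

*Proof.* We first prove (a).

**Gadgets.** Give cell $(x,y)$ a $2\times2$ box of tile positions:

- a *brick* at $(2x,2y)$;
- *links* at $(2x+1,2y)$ and $(2x,2y+1)$, for its east and north edges;
- a *joint* at $(2x+1,2y+1)$.

A *seam* is a non-contact edge between a D cell and an O cell. The link of a seam is owned by its O cell. Every other link is owned by the west or south cell of its edge.

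The gadget of a unit consists of its bricks and the links it owns, omitting links of edges that neither carry a label nor lie inside the unit. If a D cell has blank neighbors to both east and north, its gadget also includes its joint. Internal bonds have strength 4. The label of an edge becomes a port of strength 2 between its link and the brick that does not own it. Materials are as before, so the links of seams are RNA.

**The target.** Put the DNA gadgets of all the parts in their places in $X^{2a}=S^{28a}$. The vacant positions are the links of seams and the remaining joints. Fill each vacant link with a DNA tile, a *bar*, that matches the two ports facing it.

Whenever a DNA link or a bar faces a vacant joint of $X^{2a}$, give that side a *side glue*. Its label records the direction it faces and whether it belongs to a link or a bar. Its strength is 2 if it faces east or north and the position beyond the joint lies outside $X^{2a}$. Otherwise its strength is 1.

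These choices depend only on the six colors around the edge. Hence a gadget is still determined by its input labels, and a bar is determined by its two ports.

Fill each vacant joint with a DNA *joint tile* that matches its neighbors and has null glues elsewhere. Its glues have total strength 2 horizontally and 2 vertically. So it can attach only by matching all of them, and at most one type of joint tile can do so at a given position. Call the resulting fully connected assembly $\gamma$.

A joint tile is *plain* if none of its neighbors is a bar. All neighbors of a plain joint tile come from one part. Indeed, the two links in its own box are not bars. Nor is either a contact link, for then a bar would lie on the opposite side of the joint. So the cells east and north of its box lie in the same part or outside $X$.

The tile set consists of the gadget tiles and the bars and joint tiles that occur in $\gamma$. This adds $2^{O(b)}$ types.

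**First stage.** Section A.3 shows that the diagram assembles uniquely, with its plain joint tiles in place, and that bars and non-plain joint tiles attach to nothing. These single tiles are terminal and pass to the second stage.

The gadgets of a part are joined by strength-2 bonds along a 2-edge-connected graph. So BREAK releases one piece per part, including its plain joint tiles.

**Second stage.** Call a subassembly of $\gamma$ *regular* if it consists of consecutive pieces together with some bars and joint tiles, where every bar is bonded at both ports and every joint tile at all its glues. We claim that every producible assembly is a single bar, a single joint tile, or a translate of a regular assembly.

- Two single tiles bond with strength at most 2.
- A regular assembly exposes no port of a bar and no glue of a joint tile. Together with the color argument of Theorem 3.1, this shows that two regular assemblies bond only at contacts. Lemma 3.2 then puts them in their correct relative position.
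- A single bar can attach to a regular assembly only by both ports. These locate a seam of $\gamma$ and determine the bar that belongs there.
- A single joint tile can attach only by all its glues, and hence only where it occurs in $\gamma$.

This proves the claim. A regular assembly other than $\gamma$ accepts a missing piece; failing that, a missing bar; and failing that, a missing joint tile. Every available single tile attaches to some regular assembly. So $\gamma$ is the only terminal assembly.

**Temperature 2.** For (b), halve the strengths of all ports and internal bonds. Give every side glue strength 1 and a label recording only its direction, and omit the separate joint tiles. The first two stages proceed as above and leave only joints vacant.

In a third stage, add one DNA tile type that matches all four side glues. Every vacant joint has west and south neighbors, so this tile fills all of them. It attaches nowhere else, since side glues face only vacant joints.

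Two partly filled copies cannot bond. A joint tile of one would have to occupy a vacant joint of the other, and both copies would then have a brick in that box. ∎

## 4 Lower Bounds on the Scale Factor

Fix any temperature $\tau$. Constants in this section may depend on $\tau$.

**Theorem 4.1.** *For every sufficiently large $n$, there is a shape $S$ with $n$ points and $K(S)\le\log n+O(1)$ with the following property. Every two-stage system with $t$ tile types and a deterministic first stage that uniquely produces $S^c$ has*
$$c=\Omega\!\left(\frac{\sqrt{\log n}}{\log(t\log n)}\right).$$

**Theorem 4.2.** *For infinitely many $n$, there is a shape $S$ with $n$ points and $K(S)\le\log\log n+O(1)$ with the following property. Every two-stage system with at most $(\log n)^{1/4}$ tile types that uniquely produces $S^c$ has*
$$c=\Omega\!\left(\frac{(\log n)^{1/4}}{\log\log n}\right).$$

In both theorems, the allowed values of $t$ include every Kolmogorov-optimal tile complexity once $n$ is large.

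There are only $O(\sqrt N)$ programs shorter than $\frac12\log N$. So for all but $O(\sqrt N)$ values $n\le N$, every shape with $n$ points has $K(S)\ge\frac12\log n$. For these $n$, Theorems 3.1 and 3.4(a) give scale $O(\sqrt{\log n}/\log\log n)$, which matches Theorem 4.1.

### 4.1 Mazes and Libraries

Let $d$ be even, and take $k$ words of $d^2$ bits each. For $0\le j<kd$, draw a vertical *strand* in column $4j+1$, from row 0 to row $4d+2$. Join strands $j$ and $j+1$ along the top row if $j$ is even, and along the bottom row if $j$ is odd.

Each strand carries $d$ bits. For its $i$th bit, put $y=4i-1$, delete $(4j+1,y)$, and add the three points $(4j+1+e,y')$ with $|y'-y|\le1$. Here $e=\pm1$ encodes the bit. The middle added point is a *bend*.

The result is an induced path with $6kd(d+1)-3$ points. We may lengthen it by a *tail* running east along row 0. Each successive group of $4d$ columns is a *maze*, and its $d$ strands spell one of the words.

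A connected subset of the $c$-scaled path *crosses* a maze if it has points strictly to the left and to the right of it. It must then meet the block of every bend of the maze, and it misses the mirror-image blocks. Its intersection with the maze's rectangle therefore determines the word.

A *library* is a set of stable assemblies with at most $\sqrt n$ tiles in total. Call an $n$-point shape $S$ *easy* if, for some $c\le n$ and some library, $S^c$ is the only shape with $c^2n$ points that is producible from the library, up to translation.

**Lemma 4.3.** *Easiness is decidable, and there are $2^{O(\sqrt n\log n)}$ easy shapes up to translation. Suppose $S$ is not easy and a two-stage system uniquely produces $S^c$, with $c\le n$. Then the distinct pieces used in any construction of a final assembly have more than $\sqrt n$ tiles in total.*

*Proof.* After renaming glues and capping strengths at $\tau$, a library is described by $O(\log n)$ bits per tile. A library and a value of $c$ account for at most one easy shape. The producible assemblies of a given size can be enumerated, which gives decidability.

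For the last claim, anything producible from the pieces used is producible in the second stage, and so fits in a translate of $S^c$. If those pieces formed a library, $S$ would be easy. ∎

### 4.2 Splicing Two-Handed Assemblies

Let $\alpha$ be producible from $t$ types of single tiles. An *assembly tree* for $\alpha$ is a binary tree with its tiles as leaves, in which the two children of every node are joined with strength at least $\tau$.

Let $Q$ be a $w\times w$ square. Call its border the *ring*, and call a bond *inner* if both its tiles lie in $Q$. The *signature* of the tree on $Q$ records:

1. the tiles on the ring;
2. the restriction of the tree to those tiles;
3. for each node whose children both contain ring tiles, the strength of the inner bonds between the children, capped at $\tau$.

There are $(tw)^{O(w)}$ signatures. A *filling* of a signature is a placement of tiles in $Q$, together with a binary tree on them, that agrees with (1)–(3) and in which the children of every other node are joined with strength at least $\tau$. The fillings of a signature form a finite, computable set.

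**Lemma 4.4.** *Suppose $\alpha$ has a tile on the ring. Then its restriction to $Q$ is a filling of its signature, and replacing this by any other filling gives a producible assembly.*

For Theorem 4.2 the splice must also preserve stability.

**Lemma 4.5.** *Suppose in addition that $P$ is a stable DNA subassembly of $\alpha$ with tiles both on the ring and outside $Q$. One can assign to $(\alpha,P,Q)$ one of $(tw)^{O(w)}$ extended signatures. Each extended signature has a finite, computable set of fillings in which some DNA tiles are marked, and the following hold.*

1. *The restriction of $\alpha$ to $Q$, with $P\cap Q$ marked, is one of these fillings.*
2. *After any of them is spliced in, the marked tiles together with $P\setminus Q$ are stable.*

Both lemmas are proved in Section A.4.

### 4.3 Deterministic First Stages

*Proof of Theorem 4.1.* Let $d$ be the least even integer with $d^2\ge2\log n$. Use as many mazes as fit in $n$ points, so that $k=\Theta(n/\log n)$, and make up the difference with a tail of $O(\log n)$ points.

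At least $n^k=2^{\Omega(n)}$ of these shapes have pairwise distinct words. Let $S$ be the first such shape that is not easy. It is computable from $n$, so $K(S)\le\log n+O(1)$.

Suppose $c\le\delta\sqrt{\log n}/\log(t\log n)$ for a small constant $\delta$, and put $w=12dc$. Then $t=n^{o(1)}$ and $w=O(\log n)$. For small $\delta$, both $2^{4w}$ and the number of signatures are at most $n^{1/8}$. Let $\alpha$ be the first stage's terminal assembly with more than one tile, and fix an assembly tree for it.

**Few patterns.** We claim that $\alpha$ shows at most $n^{1/8}+O(w^2)$ patterns on $w\times w$ squares. This is clear if $\alpha$ fits in one such square, so assume it does not. A square with an empty ring is then empty.

Take two squares with the same signature and nonempty rings. Splice the contents of the one with at least as many tiles into the other, $Q$. The result is producible and at least as large as $\alpha$. By determinism it equals a translate $\alpha+v$.

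Suppose $v\ne0$, and consider the tiles of $\alpha$ on a line $p+\mathbb Zv$. The first of them is missing from $\alpha+v$, and the position after the last is present in $\alpha+v$. Both positions must lie in $Q$, so all these tiles do. This would put $\alpha$ inside $Q$. Hence $v=0$, and the two squares have the same contents. The claim follows.

**Few traces.** A *trace* is the restriction of a piece of $\alpha$ to a $w\times w$ square. A nonempty trace that misses the ring is a whole piece, and is determined by the pattern and any one of its tiles.

A trace that meets the ring is determined by the pattern and its ring tiles. To see this, superimpose two such squares containing traces of pieces $P$ and $P'$, and add the trace of $P'$ to $P$. All added tiles are interior. Every nonempty set of them is bonded with strength at least $\tau$ to the rest of the trace of $P'$, because $P'$ is stable. The union is therefore stable, and maximality of $P$ shows that nothing was added. By symmetry the traces agree.

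Altogether there are at most $n^{1/3}$ traces.

**A small library.** Fix a construction of a final assembly. A maze crossed by a piece has its word determined by a trace, taken on the square that shares the maze's southwest corner. The words are distinct, so at most $n^{1/3}$ mazes are crossed.

A piece that crosses no maze and does not reach beyond the last maze lies within two consecutive mazes. It is therefore a trace or a single tile. The distinct pieces of this kind have at most $n^{1/3}w^2+t$ tiles.

All other pieces lie in the crossed mazes, their neighbors, the last maze and the tail. They have $O(n^{1/3}c^2d^2)$ tiles. The total is below $\sqrt n$, contradicting Lemma 4.3. ∎

### 4.4 Arbitrary First Stages

*Proof of Theorem 4.2.* For a large integer $j$ and a small rational constant $\delta$, put
$$k=2^j,\qquad d=2\lceil j^{1/4}\rceil,\qquad t_0=\lfloor 2j^{1/4}\rfloor,\qquad c_0=\lfloor\delta j^{1/4}/\log j\rfloor .$$
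Use no tail, so $n=6kd(d+1)-3$ and $t_0\ge(\log n)^{1/4}$.

Consider triples consisting of a scale $c\le c_0$, a tile set with at most $t_0$ types, and an extended signature for $w=12dc$. Up to renaming glues and capping strengths, their number is
$$2^{O(t_0\log t_0+\delta\sqrt j)}\le2^{\sqrt j}.$$

For each triple, take the first filling, if there is one, whose marked tiles contain a path from the left side of $Q$ to the right side. Let $Z$ be the first such path in it. There are $O(w^2)$ positions of a $c$-scaled maze rectangle that $Z$ could cross. For each position, declare *forbidden* the word that $Z$ spells there, if it spells one.

The forbidden words are computable from $j$. Since $d^2\ge4\sqrt j$, at most half of all words are forbidden. Thus $2^{\Omega(n)}$ shapes use no forbidden word. Let $S$ be the first of these that is not easy. Then $K(S)\le\log j+O(1)\le\log\log n+O(1)$.

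Suppose a system with at most $t_0$ tile types uniquely produces $S^c$, with $c\le c_0$. Every piece fits in a translate of $S^c$, so its height is less than $w$. We claim that its width is at most $w$.

Otherwise, choose a square $Q$ that contains all the rows of such a piece $P$ and begins at its leftmost column. Then $P$ has a tile outside $Q$, and contains a path within $Q$ from the left side to the right side. So the corresponding triple has a chosen filling and path $Z$. Splice in that filling.

By Lemmas 4.4 and 4.5, $Z$ lies in a stable DNA subassembly of a producible assembly. That assembly is contained in a terminal one, so $Z$ lies in some piece, and hence in a translate of $S^c$. Its width is $12dc$, so it crosses a maze of $S$. The word of that maze is then forbidden, a contradiction.

Every piece therefore fits in a $w\times w$ square. The distinct pieces have at most
$$w^2(t_0+1)^{w^2}=2^{O(j/\log j)}<\sqrt n$$
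tiles in total, contradicting Lemma 4.3. Hence $c>c_0$. ∎

## References

[1] Z. Abel, N. Benbernou, M. Damian, E. D. Demaine, M. L. Demaine, R. Flatland, S. D. Kominers and R. Schweller. Shape replication through self-assembly and RNase enzymes. SODA 2010.

[2] L. Adleman, Q. Cheng, A. Goel and M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.

[3] S. Cannon, E. D. Demaine, M. L. Demaine, S. Eisenstat, M. J. Patitz, R. Schweller, S. M. Summers and A. Winslow. Two hands are better than one (up to constant factors). STACS 2013. arXiv:1201.1650.

[4] M. Cook, Y. Fu and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011. arXiv:0912.0027.

[5] E. D. Demaine, M. J. Patitz, R. T. Schweller and S. M. Summers. Self-assembly of arbitrary shapes using RNAse enzymes: meeting the Kolmogorov bound with small scale factor. STACS 2011, 201–212. arXiv:1004.4383.

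[6] J. Edmonds. Edge-disjoint branchings. In *Combinatorial Algorithms* (R. Rustin, ed.), 1973, 91–96.

[7] A. Luchsinger, R. Schweller and T. Wylie. Self-assembly of shapes at constant scale using repulsive forces. arXiv:1608.04791.

[8] P.-É. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. SODA 2014. arXiv:1304.1679.

[9] P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.

[10] N. Schiefer and E. Winfree. Universal computation and optimal construction in the chemical reaction network-controlled tile assembly model. DNA 21, 2015.

[11] D. Soloveichik and E. Winfree. Complexity of self-assembled shapes. *SIAM Journal on Computing* 36 (2007).

[12] S. M. Summers. Reducing tile complexity for the self-assembly of scaled shapes through temperature programming. *Algorithmica* 63 (2012). arXiv:0907.1307.

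## A Appendix

### A.1 The Staged RNA Assembly Model

A tile type is a unit square made of DNA or RNA. Each side has a glue, consisting of a label and a nonnegative integer strength. Tiles may be translated but not rotated. Equal glues on abutting sides form a bond of their strength.

An assembly is a finite placement of tiles. It is *stable* at temperature $\tau$ if every cut has total strength at least $\tau$. Two stable assemblies can combine if they can be placed without overlap so that the bonds between them total at least $\tau$. As in [5], no collision-free motion within the plane is required.

A stage begins with a set of assemblies, each in unlimited supply. An assembly is *producible* if it arises from these by repeated combination. It is *terminal* if it is producible and combines with no producible assembly. Each stage must be able to finish: every producible assembly must be a subassembly of a terminal one. Only the terminal assemblies pass to the next stage.

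The first stage begins with single tiles. A later stage begins either by adding tile types or by a BREAK. A BREAK replaces each assembly by its *pieces*, the maximal stable subassemblies consisting of DNA tiles. Stable subassemblies that share a tile have a stable union, so the pieces partition the DNA tiles.

A system *uniquely produces* a shape if every terminal assembly of its last stage has that shape, up to translation.

### A.2 The Printing Machine for Lemma 3.3

**Parameters.** The *view* of a pixel is the $3\times3$ array of colors and marks around it. It is *empty* if all are blank. The nonempty views near a part lie within maximum-norm distance 2 of it, in a connected set of at most $m=2450L$ pixels.

For a large integer constant $C\ge10$, put
$$a=2C\lceil\sqrt m/b\rceil,\qquad h=ab.$$
Let the width $W$ of the picture be the least multiple of $b$ that is at least $m+2$. Divide the picture into *bands* of $h$ pixel rows, and divide each band into $b\times b$ *panels*. Place the parts so that no band has nonempty views from two parts. Keep all views empty in the first band, the last band and the two outer columns.

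**Preparation.** The initial tape holds a shortest program for $S$, with up to $b$ bits per symbol. The machine first simulates an ordinary Turing machine, one step per round. This unpacks the program, computes $S$ and the picture, and writes a list of instructions followed by a *canvas*. Converting between symbols and their $O(b)$-bit names takes $2^{O(b)}$ states, and the rest of this computation takes $O(1)$.

The canvas consists of $W$ blocks of $a$ tape cells, one block for each pixel column. Every cell stores:

- flags saying whether it is first or last in its block;
- a view `show` and a buffer for one view;
- words `now` and `next` of $b$ views each;
- cursor marks.

Initially all views are empty. Read from east to west, the words of a block form two registers of $h$ views. Each register represents one column of a band, from bottom to top.

A panel corresponds to $b$ consecutive blocks and one cell offset within them. The cursor specifies a panel by marking the first of those blocks, and by marking that offset in every block. It starts at the southwest panel.

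**Instructions.** In each later round, the head picks up the first unused instruction on its way east and marks it used. It keeps the instruction in its state for both sweeps. The instructions are as follows.

- `move` moves the cursor to an adjacent panel. Either one mark travels $b$ blocks, or every offset mark travels one cell. This is done during the sweep in the appropriate direction.
- `write(ω)` writes a *patch* $\omega$ into the cursor's panel of `next`. A patch assigns views to those pixels of a panel that lie on some walk of at most $b$ steps. Such a walk can be specified by its start and its steps, so there are $2^{O(b)}$ patches. The eastbound sweep performs the write with a counter up to $b$.
- `swap` copies `next` into `now` and empties `next`.
- `advance` shifts each `now` register one view east during the eastbound sweep, leaving the expelled view in the last cell's buffer. The westbound sweep copies that view into `show` throughout the block.
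- `bottom`, `key1`, `key2` and `wait` change nothing. Each uses a single state per direction over the canvas. Let $\kappa_1,\kappa_2$ be the eastbound states of `key1` and `key2`.
- `halt` stops the machine at the end of the round.

All of this takes $2^{O(b)}$ states and symbols.

**Schedule.** A pixel row takes $a/2$ rounds, in this order:

1. `bottom`, `key1`, `key2`;
2. $a/2-5\ge a/4$ free rounds;
3. `swap` if this is the last pixel row of its band, and `wait` otherwise;
4. `advance`.

The free rounds of each band load the following band into `next`, and any left over are filled with `wait`. The last band is followed by `halt`.

To see that the free rounds suffice, take a closed walk from the southwest pixel of the band to be loaded. It goes to the connected set containing that band's nonempty views, traverses a spanning tree of the set, and returns. Replace each row outside the band by the nearest row inside it. The resulting walk stays in the band, visits all its nonempty views, and has at most $2m+2(W+h)$ steps.

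Cut this walk into $O(m/b+a)$ walks of at most $b$ steps. Each lies within a $2\times2$ group of panels, so its views can be loaded with $O(1)$ moves and writes. The number of free rounds in a band is at least
$$\frac{ha}{4}=\frac{a^2b}{4}\ge\max\left\{\frac{C^2m}{b},\ \frac{Ca}{2}\right\},$$
which is enough when $C$ is large.

**Correctness.** By induction on pixel rows, every symbol entering a cell of a pixel holds that pixel's view in `show`. The flags tell whether the cell lies on the pixel's west or east side. The state tells whether it lies in the bottom row, the top row, or row 2 or 4. Together these give property (1) on the picture.

Cells outside the picture are recognized by a preparation state, a non-canvas symbol or the `halt` instruction. They and their neighbors are blank. Property (2) follows from the schedule. ∎

### A.3 Details of the First Stage

We must rule out unintended two-handed attachments. Suppose an assembly $\alpha$ is divided into connected gadgets, one of which is a seed with a distinguished *root* tile. Each tile type occurs at one position of one kind of gadget. Internal bonds have strength $\tau$ and labels used nowhere else. All other positive glues are inputs or outputs, and an input can match only an output, and conversely. A *fragment* is a connected part of a gadget.

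**Lemma A.1.** *Assume the following.*

1. *The gadgets can be ordered, seed first, so that every input is bonded to an earlier gadget. The seed has no inputs, and the inputs of every other gadget total exactly $\tau$.*
2. *If a non-seed gadget is placed so that all its inputs are matched by outputs of $\alpha$, then it occurs in $\alpha$ at that position.*
3. *Two fragments cannot be joined with strength $\tau$ by inputs and outputs alone, unless one contains the root.*

*Then the tile types of $\alpha$ have $\alpha$ as their unique terminal assembly, and every producible assembly is a subassembly of it.*

*Proof.* Call a subassembly of $\alpha$ *grown* if it meets the seed in a fragment containing the root, and meets every other gadget either in nothing or in a fragment containing all that gadget's inputs, all of them bonded. We show by induction that every producible assembly is a fragment or is grown, up to translation.

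By (3), two fragments without the root can combine only through an internal label. Their union is then a fragment.

Two grown assemblies cannot combine. Neither exposes an input. An internal bond between them would align two fragments of one kind of gadget, and these would overlap at their input tiles or at the root.

A fragment joins a grown assembly either through an internal label or through its inputs. In the first case it extends a gadget of $\alpha$. In the second it uses all its inputs by (1), and is correctly placed by (2). Either way the result is grown.

Now take a grown assembly other than $\alpha$, and its first incomplete gadget. If that gadget is partly present, another of its tiles can attach. If it is absent, it can form separately and attach whole. Finally, every fragment extends to a whole gadget, and a non-seed gadget attaches to the union of its predecessors. So only $\alpha$ is terminal. ∎

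**Layout.** Let the initial tape have length $\ell$. Round $i$ occupies rows $2i-1$ and $2i$, with ordinary cells in columns $1,\dots,e-1$, where $e=\ell+i$.

- The *east turn* consists of $(e,2i-1)$, $(e,2i)$ and $(e+1,2i)$. Its first cell receives a state from the west and a special symbol `end` from below. Its second sends a state west and a blank symbol upward. Its third sends `end` upward.
- The *west turn* consists of $(0,2i)$ and $(0,2i+1)$. Its first cell receives a state from the east and a special symbol `begin` from below. Its second sends a state east and `begin` upward. The last west turn has only its first cell and no outputs.
- The *seed* consists of $(0,1)$ and $(0,0),\dots,(\ell+1,0)$. It outputs `begin`, the initial state, the initial tape and `end`. Its root is the tile carrying the initial state.

**The gadgets of both constructions.** Condition (1) holds in order of computation. For (2), every horizontal output enters the input cell of some unit, and two input labels determine a gadget.

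For (3), matching ports align the grids of cells, since a label determines who owns the link. Each port has strength $\tau/2$, so it suffices to count shared labeled edges.

- An ordinary cell shares at most one with another ordinary cell or with a turn.
- Two turns on the same side share at most one, carrying `begin` or `end`.
- An east turn and a west turn share no vertical edge. They share at most one horizontal edge, because their eastbound and westbound ports occur in opposite vertical order.
- A unit that receives two inputs from the seed receives its horizontal input from the root.

This completes the first stage for Theorem 3.1.

**Joint tiles and bars.** For Theorem 3.4(a), treat each plain joint tile as a one-tile gadget whose glues are all inputs. Put these gadgets last in the order, and treat the side glues of links as outputs. Condition (1) is clear.

If all inputs of a joint tile are matched, they are matched by links of one part, which have the same glues in $\gamma$. This gives (2). A joint tile touches two links of one gadget only at that gadget's own joint. Their strengths total 4 only when the cells to the east and north are both blank, and in that case the joint is already part of the gadget. This gives (3).

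It remains to show that bars and non-plain joint tiles attach to nothing. Two of them bond with strength at most 2. A non-plain joint tile needs all its glues, one of which is supplied only by a bar.

The side glues of a bar match only glues of joint tiles, which a grown assembly never exposes. Rows have the same directions in every pixel, so one of the bar's two ports can be matched only by an input. A grown assembly exposes no input, and so cannot hold the bar. A fragment cannot supply both ports either, since they match two different DNA bricks and a DNA gadget has only one. The same argument applies to the bars of Theorem 3.4(b).

### A.4 Details of Splicing

*Proof of Lemma 4.4.* A node of the assembly tree with no ring tile is connected, so it lies wholly inside the ring or wholly outside $Q$. In the first case all its bonds are inner. Restricting the tree to $Q$ therefore gives a filling.

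Now take any filling. Let $R$ be a node of the recorded tree, regarded as a set of ring tiles. In both the tree of $\alpha$ and the tree of the filling, the nodes whose ring tiles are exactly $R$ form a path.

Let $B(R)$ consist of the tiles outside $Q$ in the bottom node of the first path, together with all tiles in the bottom node of the second. Define $T(R)$ in the same way from the top nodes. We show that both are producible, by induction on $|R|$.

If $|R|=1$, then $B(R)$ is a single tile. Otherwise $B(R)=T(R_1)\cup T(R_2)$, where $R_1,R_2$ are the children of $R$. The non-inner bonds between these two assemblies are the same as in $\alpha$, and the inner bonds have the same capped strength. So they combine.

To pass from $B(R)$ to $T(R)$, first attach the outside assemblies that join the first path, in their original order. They bond only to outside tiles and ring tiles, which are unchanged. Then attach the assemblies that join the second path, in order. These are producible, and attach with strength at least $\tau$, by the definition of a filling.

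When $R$ contains all the ring tiles, $T(R)$ is the spliced assembly. ∎

*Proof of Lemma 4.5.* We use Edmonds' branching theorem [6]: if every nonempty vertex set avoiding a vertex $\rho$ of a directed multigraph has at least $\tau$ outgoing arcs, then the graph has $\tau$ arc-disjoint spanning trees directed toward $\rho$.

Replace each bond of strength $s$ in $P$ by $s$ arcs in each direction, and choose $\rho\in P\setminus Q$. Since $P$ is stable, the theorem gives $\tau$ such trees. Extend the signature by the set of ring tiles in $P$ and, for each tree:

- the set of ring tiles whose outgoing arc is inner;
- a linear order on the ring tiles of $P$ that decreases along every path toward $\rho$.

There are $(tw)^{O(w)}$ possibilities.

A filling of the extended signature is an ordinary filling with a marked set of DNA tiles that meets the ring in the recorded set. For each of the $\tau$ indices, it assigns an inner arc to every marked interior tile and to every ring tile recorded as leaving by an inner arc. We require that:

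- the arcs are all distinct, and follow bonds between marked tiles;
- following the arcs of one index from an interior tile leads to the ring;
- following them from a ring tile leads next to an earlier ring tile.

These conditions are decidable, and the original contents of $Q$ satisfy them.

After splicing, use the new inner arcs and the old non-inner arcs. Follow the arcs of one index from any tile. Each stretch between ring tiles is wholly inner or wholly non-inner, and ends at an earlier ring tile. The walk therefore reaches $\rho$. Hence every nonempty set of these tiles that avoids $\rho$ has $\tau$ distinct outgoing arcs, and every cut has strength at least $\tau$. ∎
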